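\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Pricing}{\mathsf{Pricing}}
\newcommand{\Policy}{\mathsf{Policy}}

\title{A Short Proof of the Half-Approximation for\\ Stochastic Knapsack and Markovian Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ma gave a $(\frac12-\varepsilon)$-approximation for finite-horizon bandits without preemption, where the arms are Markov decision processes with non-unit transition times. His proof constructs a policy that follows a linear programming solution at exactly half scale, and then approximates that policy by sampling. We give a shorter proof whose algorithm neither solves the linear program nor samples. One backward pass puts a price on each time step. The linear program is worth at most twice the sum of the prices, and a greedy policy earns at least that sum. The algorithm is deterministic and has ratio $\frac12$, and the existence of the half-scale policy follows from a separating hyperplane. For the problem with preemption, we give an elementary proof of Ma's ratio $\frac4{27}$. It also covers non-unit transition times, where his ratio was $\frac1{12}$.
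\end{abstract}

\section{Introduction.}

An operator has a fixed number of time steps to divide among several independent random processes, each of which advances only while it is being worked on. The joint state space is exponentially large, so one looks for simple policies that earn a constant fraction of the optimal expected reward. This paper gives a simpler proof of the main theorem of Ma \cite{Ma18} on such policies. We first recall the problems that the theorem covers.

\subsection{Markovian Bandits and Stochastic Knapsack.}

In the Markovian multi-armed bandit (MAB) problem the processes, called \emph{arms}, are Markov chains with rewards. In the Stochastic Knapsack (SK) problem of Dean, Goemans, and Vondr\'ak \cite{DGV08} they are jobs with random lengths. Gupta et al.\ \cite{GKMR11} obtained constant ratios for bandits whose rewards need not form martingales, and for jobs whose rewards may be correlated with their lengths. Their ratios, all relative to time-indexed linear programs, are $\frac1{48}$ for bandits, $\frac18$ for correlated SK, and $\frac1{16}$ when jobs may be canceled.

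\subsection{MAB superprocess with multi-period actions.}

Ma \cite{Ma18} placed these problems in one model, in which each arm is a Markov decision process and a transition may last several time steps. Its two variants differ in whether \emph{preemption} is allowed, that is, whether an arm that has been set aside can be resumed.

His main theorem \cite[thm.~2.4]{Ma18} concerns the variant without preemption, which includes correlated SK with or without cancellation. It has two parts. First, for any solution of the LP relaxation, some policy makes every play with exactly half of its LP probability. Second, there is a polynomial-time $(\frac12-\varepsilon)$-approximation. With preemption, he obtains $\frac4{27}$ for unit transition times and $\frac1{12}$ in general \cite[thms.~2.5 and 2.6]{Ma18}.

\subsection{Outline of results.}

We prove the following, using no lemma of \cite{Ma18}:
\begin{itemize}
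\item Both parts of the main theorem, with a deterministic algorithm and with $\varepsilon=0$ [sect.~\ref{sec:nopre}]
\item A $\frac4{27}$-approximation with preemption, for arbitrary transition times [sect.~\ref{sec:pre}]
\end{itemize}
The first item is the purpose of the paper. The second is independent of it and covers the two remaining theorems of \cite{Ma18}. Table~\ref{tab} compares the guarantees.

\begin{table}[ht]
\caption{Comparison of results. All ratios are relative to the LP relaxations of \cite{Ma18}.\label{tab}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
Problem & Result in \cite{Ma18} & Result Here \\
\hline
No preemption & $\frac12-\varepsilon$, randomized & $\frac12$, deterministic [thm.~\ref{main1}] \\
Preemption, unit times & $\frac4{27}$ & $\frac4{27}$ [thm.~\ref{main2}] \\
Preemption, multi-period actions & $\frac1{12}$ & $\frac4{27}$ [thm.~\ref{main2}] \\
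\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Sketch of techniques.}

The simplest earlier proof that we know is Ma's rounding argument, which he presents again for correlated SK in the tutorial \cite{Ma24}. If arm $i$ can be started at time $t$, it is started with probability $x/(2f)$, where $x$ is the LP probability of this start and $f$ is the probability that the start is possible. A union bound shows that the rule is feasible. However, $f$ is a sum over exponentially many states. To obtain an algorithm, \cite{Ma18} estimates $f$ by simulating a policy built from the earlier estimates. This requires concentration bounds, a separate rule for probabilities too small to estimate, and an induction showing that the errors do not accumulate.

We never need to know the probability that a start is possible. Going backward in time, we assign each step $t$ to one arm $i_t$ at a price $\lambda_t$. The prices are set so that the expected reward of a started arm pays exactly for the steps it occupies and for the later steps assigned to it. Going forward, we start $i_t$ whenever $\lambda_t>0$ and we are able to. If we are unable to, then either some arm occupies step $t$ or $i_t$ was started earlier, and in both cases $\lambda_t$ has been paid. Hence the policy earns at least $\sum_t\lambda_t$, while weak duality bounds the LP by $2\sum_t\lambda_t$. The argument allows rewards of either sign, so it also yields the half-scale policy.

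With preemption we keep each arm with probability $\frac13$, as in \cite{Ma18}. The kept arms take turns, and each passes the turn when its LP solution tells it to wait. This removes the flow decomposition, the priority indices, and the separate treatment of multi-period actions. Ma's tail estimate uses Samuels' inequality for three variables \cite{Sam66} and a lemma of Bansal et al.\ \cite{BGL12}. We instead compute the expectation of one polynomial.

\subsection{Related work.}

Our two passes are a stochastic version of the $\frac12$-approximations for weighted job interval selection by Bar-Noy et al.\ \cite{BBFNS01}, who use the local ratio technique, and by Berman and DasGupta \cite{BD00}. What we add is the observation that their charging survives random, adaptively controlled durations, provided that prices are set backward in time and jobs are selected forward. Dual solutions split into equal parts were used for bandits by Guha, Munagala, and Shi \cite{GMS10} and by Guha and Munagala \cite{GM13}. Rusmevichientong, Sumida, and Topaloglu \cite{RST20} obtain a factor $\frac12$ for reusable products from a backward recursion and a greedy policy. Passing from an LP-relative guarantee to a convex decomposition is an idea of Carr and Vempala \cite{CV02}, applied to online policies by Lee and Singla \cite{LS18}.

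In the variant with preemption, discarding arms at random and truncating the work of competing arms both follow \cite{GKMR11,Ma18}. Guha \cite{Guh26} recently showed that $\frac4{27}$ is tight for Ma's rounding. Ling \cite{Lin26} recently proved Samuels' conjecture for any number of variables. We use no case of that result.

\section{Fully generalized model.}

\subsection{Problem statement.}

We use the model and notation of \cite[sect.~2]{Ma18}. There are $n$ arms and a budget of $B$ time steps, given in unary. Arm $i$ has a finite set of nodes $\cS_i$ and begins on its root $\rho_i$. Let $\cS$ be the disjoint union of the $\cS_i$. At each time $t\in[B]=\{1,\dots,B\}$, a \emph{policy} plays at most one arm, with an action from a finite set $A$. Playing action $a$ on node $u$ earns $r^a_u\ge0$ and moves the arm to node $v$ with probability $p^a_{u,v}$, independently of the past. The policy may randomize and may use everything it has observed. Its goal is to maximize the expected total reward.

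A transition lasting several steps is represented by a path through \emph{bridge} nodes, which form a set $\cB\subset\cS$. An arm on a bridge node must be played at once, with a default action $\alpha$. Roots are not bridge nodes, no transition enters a root, and no cycle consists only of bridge nodes.\footnote{In \cite{Ma18} each arm is also unrolled into layers $0,\dots,B$, which we do not need. Layer $B$ cannot be played within the budget, so its nodes may be regarded as non-bridge nodes with self-loops.}

In the variant with preemption, an arm that is not played stays where it is. In the variant without preemption, an arm that is not played while on a non-root node is \emph{abandoned}: it moves to a terminal node outside $\cS$ and cannot be played again.

\subsection{Polynomial-sized LP relaxations.}

The variable $s_{u,t}$ stands for the probability that an arm is on node $u$ at the beginning of time $t$, and $x^a_{u,t}\ge0$ for the probability that action $a$ is then played on it. Both relaxations maximize $\sum_{u,a,t}r^a_ux^a_{u,t}$ subject to
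\begin{subequations}
\begin{align}
\sum_a x^a_{u,t}&\le s_{u,t},\quad\text{with } x^\alpha_{u,t}=s_{u,t}\text{ if }u\in\cB && u\in\cS,\ t\in[B] \label{local}\\
\sum_{u,a}x^a_{u,t}&\le1 && t\in[B] \label{cap}\\
s_{u,1}&=\mathbf 1\{u\text{ is a root}\} && u\in\cS \label{init}\\
s_{u,t+1}&=c_u\Big(s_{u,t}-\sum_a x^a_{u,t}\Big)+\sum_{v,a}x^a_{v,t}\,p^a_{v,u} && u\in\cS,\ t\in[B-1]. \label{flow}
\end{align}
\end{subequations}
With preemption, $c_u=1$ for every $u$, and the program is called $\mathtt{(PolyLP)}$. Without preemption, $c_u=1$ for roots and $c_u=0$ otherwise, and it is called $\mathtt{(PolyLP')}$. The probabilities generated by any policy satisfy the constraints of its variant, so the optimal values $\OPT_{\mathtt{PolyLP}}$ and $\OPT_{\mathtt{PolyLP'}}$ bound the optimal expected rewards from above.

We use the standard reading of a feasible solution $(x,s)$ as one policy for each arm. The \emph{solo run} of arm $i$ ignores the other arms. When on node $u$ at time $t$, it plays each action $a$ with probability $x^a_{u,t}/s_{u,t}$, and it \emph{rests} (makes no play) with the remaining probability.

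\begin{lemma}\label{solo}
In either variant, the solo run is on node $u$ at time $t$ with probability $s_{u,t}$, and plays $a$ on $u$ at time $t$ with probability $x^a_{u,t}$. It never rests on a bridge node.
\end{lemma}

\begin{proof}
The first claim holds for $t=1$ by \eqref{init}. Suppose it holds at time $t$. Then nodes with $s_{u,t}=0$ do not occur, and \eqref{local} shows that the rule is well defined and has the other two properties. The right side of \eqref{flow} is then the probability of being on $u$ at time $t+1$.
\end{proof}

\subsection{Main results.}

\begin{theorem}\label{main1}
Consider the variant without preemption.
\begin{enumerate}
\item[(a)] For every feasible solution $(x,s)$ of $\mathtt{(PolyLP')}$, some policy plays $a$ on $u$ at time $t$ with probability exactly $\frac12x^a_{u,t}$, for all $u,a,t$. It therefore earns half the objective value of $x$. Under this policy, an arm is on node $u$ at time $t$ with probability $\frac12s_{u,t}$ if $u$ is not a root, and $\frac12(1+s_{u,t})$ if $u$ is a root.
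\item[(b)] A deterministic polynomial-time algorithm finds a deterministic policy with expected reward at least $\frac12\OPT_{\mathtt{PolyLP'}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Ma states (a) in terms of an exponential-sized program $\mathtt{(ExpLP')}$, whose solutions are the probabilities of joint states and plays under a policy. The policy in (a) supplies that solution. His statement gives the marginal $\frac12s_{u,t}$ for roots as well. This is a harmless slip, since every arm is on its root at time $1$. The value in (a) is forced by the play probabilities.
\end{remark}

\begin{theorem}\label{main2}
In the variant with preemption, with or without bridge nodes, a randomized polynomial-time policy has expected reward at least $\frac4{27}\OPT_{\mathtt{PolyLP}}$.
\end{theorem}

\section{Proof of Theorem~\ref{main1}.}\label{sec:nopre}

To prove both parts together, give the play of action $a$ on node $u$ at time $t$ an arbitrary real \emph{weight} $w^a_{u,t}$, and write $w\cdot x=\sum_{u,a,t}w^a_{u,t}x^a_{u,t}$. For part (b) the weights will be the rewards.

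\subsection{Description of algorithm.}

Without preemption, the plays of an arm occupy consecutive time steps. We call these plays the arm's \emph{episode}. A \emph{plan} for $(i,t)$ is a possibly randomized rule for conducting an episode of arm $i$ that starts at time $t$. It chooses the actions and decides when to abandon the arm, subject to the bridge nodes, and it is cut off after time $B$.

The first pass assigns to each time step $t$ an arm $i_t$ and a price $\lambda_t\ge0$.

\medskip
\noindent$\Pricing$. For $t=B,B-1,\dots,1$:
\begin{enumerate}
\item For each arm $i$, let
\[
G_{i,t}=\max_{\text{plans for }(i,t)}\E\Big[\text{weight of the episode}-\sum_{\tau>t\text{ occupied by the episode}}\lambda_\tau\Big],
\qquad
\mu_{i,t}=\sum_{\tau>t:\ i_\tau=i}\lambda_\tau .
\]
\item Let $i_t$ be an arm maximizing $G_{i,t}-\mu_{i,t}$, and set $\lambda_t=\max\{0,\ G_{i_t,t}-\mu_{i_t,t}\}$.
\end{enumerate}

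\noindent$\Policy$. For $t=1,\dots,B$:
\begin{enumerate}
\item If the plan in progress calls for a play, make that play.
\item Otherwise, if $\lambda_t>0$ and arm $i_t$ has not been started, start it now with a deterministic plan attaining $G_{i_t,t}$.
\item Otherwise, make no play.
\end{enumerate}

The maximum defining $G_{i,t}$ is an ordinary dynamic program on one arm. Put $V_{u,B+1}=0$ and
\begin{equation}\label{bellman}
Q_{u,t}=\max_a\Big\{w^a_{u,t}+\sum_vp^a_{u,v}V_{v,t+1}\Big\},
\qquad
V_{u,t}=\begin{cases}Q_{u,t}-\lambda_t & u\in\cB,\\ \max\{0,\ Q_{u,t}-\lambda_t\} & u\notin\cB,\end{cases}
\end{equation}
where only $a=\alpha$ is allowed for $u\in\cB$, and the option $0$ means abandoning the arm. Then $G_{i,t}=Q_{\rho_i,t}$, and the maximizers form an optimal deterministic plan. Iteration $t$ computes the $Q_{u,t}$, then $\lambda_t$, then the $V_{u,t}$.

\subsection{Analysis of algorithm.}

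Let $\Lambda=\sum_t\lambda_t$. The quantity $\mu_{i,0}$ is the total price of the steps assigned to arm $i$, so also $\sum_i\mu_{i,0}=\Lambda$.

\begin{lemma}\label{upper}
Every feasible solution $(x,s)$ of $\mathtt{(PolyLP')}$ satisfies $w\cdot x\le2\Lambda$.
\end{lemma}

\begin{proof}
Consider the weight of the solo run of arm $i$ minus the prices of all the steps it occupies. If the run never starts the arm, this is $0\le\mu_{i,0}$. Conditioned on starting at time $t$, the run follows a plan for $(i,t)$, so the expectation is at most $G_{i,t}-\lambda_t\le\mu_{i,t}\le\mu_{i,0}$. Summing over the arms and using Lemma~\ref{solo},
\[
w\cdot x-\sum_t\lambda_t\sum_{u,a}x^a_{u,t}\ \le\ \sum_i\mu_{i,0}\ =\ \Lambda .
\]
The subtracted term is at most $\Lambda$ by \eqref{cap}.
\end{proof}

\begin{lemma}\label{lower}
The expected weight collected by $\Policy$ is at least $\Lambda$.
\end{lemma}

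\begin{proof}
When $\Policy$ starts an episode at time $t$, charge the episode $\lambda_\tau$ for each step $\tau\ge t$ that it occupies. In addition, charge it $\lambda_\tau$ for each $\tau>t$ with $i_\tau=i_t$. Since $\lambda_t>0$, we have $G_{i_t,t}=\lambda_t+\mu_{i_t,t}$. By the definition of $G_{i_t,t}$, this says that the expected weight of the episode equals its expected charge, given the history before time $t$. Hence the expected total weight equals the expected total charge.

Now fix a sample path and a step $\tau$ with $\lambda_\tau>0$. If arm $i_\tau$ was started before time $\tau$, then its episode is charged $\lambda_\tau$. If not, then $\Policy$ makes a play at time $\tau$, and the episode containing that play is charged $\lambda_\tau$. All charges are non-negative, so the total charge is at least $\Lambda$.
\end{proof}

\subsection{Approximation algorithm and half-scale policy.}

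For part (b), take $w^a_{u,t}=r^a_u$. By the two lemmas, $\Policy$ earns at least $\Lambda\ge\frac12\OPT_{\mathtt{PolyLP'}}$. By \eqref{bellman}, $\Pricing$ takes $O(B|A|\sum_i|\cS_i|^2)$ arithmetic operations. If $D$ is a common denominator of the input, then the numbers in iteration $t$ are integer multiples of $D^{-(B-t+1)}$ of magnitude $O(B^2\max r^a_u)$, so they have polynomial length.

For part (a), associate with each policy the vector of probabilities with which it plays $a$ on $u$ at time $t$. Let $K$ be the convex hull of the vectors of the finitely many deterministic policies. Every point of $K$ is achieved by drawing one of these policies at random. If $\frac12x\notin K$, then a separating hyperplane gives weights $w$ with $w\cdot q<\frac12w\cdot x$ for all $q\in K$. But for these weights, the two lemmas show that the vector $q$ of $\Policy$ satisfies
\[
w\cdot q\ \ge\ \Lambda\ \ge\ \tfrac12\,w\cdot x .
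\]
Hence $\frac12x\in K$. Finally, \eqref{init} and \eqref{flow} express the node probabilities of a policy as an affine function of its play probabilities. At $\frac12x$ they are therefore the average of $s$ and the node probabilities of the policy that never plays, as claimed. This completes the proof of Theorem~\ref{main1}. \qed

\begin{remark}
The factor $\frac12$ is best possible for this LP, by an example from \cite[sect.~3.1]{Ma18}. Let $B=N+1$. With probability $1-\frac1N$, job $1$ lasts $N+1$ steps and pays $1$; otherwise it lasts one step and pays nothing. Job $2$ lasts one step and pays $1$. No policy earns more than $1$. The LP earns $2-\frac1N$ by starting job $1$ at time $1$ and spreading job $2$ evenly over the other steps. Here $\Pricing$ sets $\lambda_B=1$ and all other prices to $0$, so both lemmas are tight as $N\to\infty$.
\end{remark}

\section{Proof of Theorem~\ref{main2}.}\label{sec:pre}

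\subsection{Description of algorithm.}

Fix an optimal solution $(x,s)$ of $\mathtt{(PolyLP)}$. Each arm will follow its solo run on a \emph{private} clock. We extend the solo run beyond private time $B$ by letting it play $\alpha$ on bridge nodes and rest on all other nodes.
\begin{enumerate}
\item Keep each arm independently with probability $\frac13$. The other arms are never played.
\item In each of $B$ rounds, give every kept arm one turn, in order of index. During its turn, an arm advances its solo run until it has rested once. Each play uses one real time step, and a rest advances only the private clock.
\end{enumerate}
The policy halts early if it has made $B$ plays. A solo run never rests on a bridge node, so a turn never ends on one, and the policy is admissible. It simulates at most $B$ plays and $nB$ rests.

\subsection{Analysis of algorithm.}

For the analysis, draw the independent solo runs in advance and carry out all $B$ rounds, counting the reward of the first $B$ plays only.

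At every private time $t\ge1$, the expected number of kept arms that play is at most $\frac13$. For $t\le B$ this follows from Lemma~\ref{solo} and \eqref{cap}. For $t>B$ it follows by induction: an arm that plays at such a time is on a bridge node, so it also played at private time $t-1$.

Condition on arm $i$ being kept and on its entire solo run. Consider one of its plays, made at private time $t\le B$ after $m-1$ rests. It belongs to round $m\le t$ and is play number $t-m+1$ of the arm. For $j\ne i$, let $Y_j$ be the number of plays of arm $j$ in rounds $1,\dots,m$. If $\sum_{j\ne i}Y_j<m$, then our play takes place by real time $(t-m+1)+(m-1)=t$, and its reward is counted.

The $Y_j$ are independent and are unaffected by the conditioning. They are bounded, because bridge nodes form no cycle, and each is positive with probability at most $\frac13$. For any $k\ge1$, the first $\min\{Y_j,k\}$ plays of arm $j$ occur at private times less than $m+k$. Hence $\sum_{j\ne i}\E[\min\{Y_j,k\}]\le\frac{m+k}3$, and the following lemma applies. Its proof is in Appendix~A.

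\begin{lemma}\label{tail}
Let $m\ge1$, and let $Y_j$ be finitely many independent, bounded, non-negative integer random variables. Suppose that $\Pr[Y_j>0]\le\frac13$ for all $j$, and that $\sum_j\E[\min\{Y_j,k\}]\le\frac{m+k}3$ for all integers $k\ge1$. Then $\Pr[\sum_jY_j<m]\ge\frac49$.
\end{lemma}

Thus each play of a kept arm at a private time $t\le B$ is counted with conditional probability at least $\frac49$. Rewards are non-negative, so by Lemma~\ref{solo} the expected reward is at least
\[
\frac13\cdot\frac49\sum_{u,a,t}r^a_ux^a_{u,t}=\frac4{27}\OPT_{\mathtt{PolyLP}} .
\]
This completes the proof of Theorem~\ref{main2}. \qed

\section{Conclusion and open questions.}

Without preemption, half of the LP value can be earned by one backward pass and one greedy pass, with no estimate of any state probability. The half-scale policy of Theorem~\ref{main1}(a) is only shown to exist, as in \cite{Ma18}. Our efficient policy guarantees the total reward, whereas Ma's sampled policy also approximately preserves the individual play probabilities. We do not know whether the exact half-scale policy can be implemented in polynomial time. With preemption, multi-period actions no longer lower the guarantee, but we leave open Ma's conjecture that $\frac12-\varepsilon$ is attainable.

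\section*{Appendix A: Proof of Lemma~\ref{tail}.}

The bound $\frac49$ is due to Ma \cite[lem.~4.2]{Ma18}, whose version needs the hypothesis only for $k=m$. Having it for every $k$ allows the following direct proof.

\medskip
\noindent\underline{Step 1: separate the large values.}
Let $k\ge0$ be the least integer with $\sum_j\Pr[Y_j>k]\le\frac13$. Call $j$ \emph{large} if $Y_j>k$. If $k\ge1$, then $\sum_j\Pr[Y_j\ge k]>\frac13$. In that case also call $j$ large when $Y_j=k$ and an independent coin for $j$ shows heads, with the bias chosen so that the expected number of large indices is exactly $\frac13$. Let $L_j$ be the indicator that $j$ is large, and put
\[
M_j=(1-L_j)\min\{1,Y_j/m\},\qquad N_j=1-L_j-M_j,\qquad M=\sum_jM_j .
\]
The pairs $(M_j,N_j)$ are independent, with $M_j,N_j\ge0$ and $M_j+N_j\le1$.

If $k=0$, then $M=0$. Otherwise, $mM_j\le\min\{Y_j,k\}-kL_j$ gives $m\,\E[M]\le\frac{m+k}3-\frac k3$. In both cases $\E[M]\le\frac13$ and $\sum_j\E[L_j]\le\frac13$. Moreover, $N_j=1$ whenever $Y_j=0$. Therefore the numbers $\nu_j=\E[N_j]$ and $\theta_j=\E[M_j]/\nu_j$ satisfy
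\begin{equation}\label{params}
\nu_j\ge\tfrac23,\qquad \sum_j(1-\nu_j)\le\tfrac23,\qquad \sum_j\theta_j\le\tfrac12 .
\end{equation}

\noindent\underline{Step 2: bound the indicator by a polynomial.}
Let
\[
H=\prod_jN_j+2\sum_jM_j\prod_{\ell\ne j}N_\ell .
\]
Expanding $\prod_j(N_j+M_j)$ shows that $0\le H\le\prod_j(N_j+M_j)+M\le1+M$, so $(1-M)H\le1$ always. Now suppose that $\sum_jY_j\ge m$. If some $j$ is large, then $M_j=N_j=0$, and so $H=0$. If none is, then $M\ge1$. In both cases $(1-M)H\le0$. Hence
\[
\Pr\Big[\sum_jY_j<m\Big]\ \ge\ \E[(1-M)H].
\]

\noindent\underline{Step 3: take the expectation.}
Let $\nu=\prod_j\nu_j$. By independence, $\E[H]=\nu(1+2\sum_j\theta_j)$. By independence and \eqref{params},
\[
\E[M_jH]=\frac{\nu}{\nu_j}\Big(\E[M_jN_j]\Big(1+2\sum_{\ell\ne j}\theta_\ell\Big)+2\,\E[M_j^2]\Big)
\le\frac{2\nu}{\nu_j}\,\E[M_j(N_j+M_j)]\le2\nu\theta_j .
\]
Summing over $j$ and subtracting gives $\E[(1-M)H]\ge\nu$. Finally, concavity of the logarithm on $[\frac23,1]$ gives $\nu_j\ge(\frac23)^{3(1-\nu_j)}$, so $\nu\ge(\frac23)^2=\frac49$ by \eqref{params}. \qed

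\end{document}
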